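\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\mi}{\mathcal I}
\newcommand{\err}{\mathcal E}
\newcommand{\nm}{{\textup{\textsc{n}}}}
\newcommand{\fs}{{\textup{\textsc{f}}}}
\newcommand{\li}{{\textup{\textsc{l}}}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\ee}{\mathrm e}
\newcommand{\CI}{\textup{CI}}
\newcommand{\cipt}{\textup{CI}_{\textup{pt},\fs}}
\newcommand{\hse}{\hat{\textup{se}}}

\title{\bf Sharp allocation thresholds for confidence intervals\\ after preliminary testing of covariate balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

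\begin{abstract}
Analysts of randomized trials often adjust for covariates only after a balance test rejects. Zhao and Ding (2023) showed that, with the Mahalanobis test and the analysis of covariance, the resulting confidence interval is asymptotically valid under equal allocation and can undercover otherwise. How unequal may the allocation be? Let $e_0,e_1$ be the treatment proportions and $J$ the number of covariates. At every confidence level of at least $81\%$, we prove that the interval is valid for all populations and all test thresholds if and only if
\[
\frac{e_0e_1}{(e_0-e_1)^2}\ \ge\ \frac{(J/2)^{J/2}\ee^{-J/2}}{\Gamma(J/2+1)}.
\]
Allocations up to $3.8:1$ are therefore always safe, and $4:1$ is not. We also find the exact threshold for a $95\%$ interval after a $5\%$ test, for every $J$. Over all symmetric convex balance tests, only equal allocation is safe, and the worst-case coverage of a $1-\alpha$ interval is exactly $(1-\alpha)^2$. Finally, adjusting only for the individually imbalanced covariates has no positive lower bound on coverage, even with equal allocation, no treatment effect, and the fully interacted regression.
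\end{abstract}

\section{Introduction}

\subsection{Coverage after a preliminary test}
A widespread way to analyze a randomized trial is to test the baseline covariates for balance, report the difference in means if the test passes, and switch to regression adjustment if it fails. Senn (1989), Permutt (1990), and Mutz et al.\ (2019) criticized this practice using parametric models. Zhao and Ding (2023) gave it a randomization-based theory. For the Mahalanobis balance test, their Theorem 2 shows that switching to the fully interacted regression of Lin (2013) gives a conservative interval. Switching to the additive regression of Fisher (1935) does so when the two groups have equal sizes or the effects are constant, but can otherwise undercover. Their simulated example of undercoverage has a $19:1$ allocation. The theorem leaves open whether ordinary designs such as $2:1$ or $3:1$ are at risk, and how low the coverage can fall.

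Later work addresses neighboring questions. De Chaisemartin and D'Haultf{\oe}uille (2024) used the Gaussian correlation inequality to show that an interval remains valid conditional on passing a symmetric convex test, without specifying what is done when the test fails. Sarfati and Vilfort (2026) removed the effect of the test by residualizing the estimator, which amounts here to always using Lin's adjustment. Lu and Ding (2025) studied analysts who choose covariates to minimize the $p$-value, a choice that uses the outcomes. None of these results determines when the interval that switches to the additive regression is valid.

\subsection{Our contributions}
First, we replace the equal-allocation condition of Zhao and Ding (2023, Theorem 2(ii)) by a necessary and sufficient one. Theorem \ref{thm:all} gives the exact range of allocations over which the interval is valid for every test threshold. Theorem \ref{thm:given} gives the exact range for a given threshold in a class of cases that includes the default choice of a $5\%$ test and a $95\%$ interval.

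Second, we consider other balance tests, to which Zhao and Ding (2023, Section 8.1) conjectured that their results extend. Theorem \ref{thm:convex} gives the exact worst-case coverage over symmetric convex tests. The guarantee under equal allocation extends to this class, but the margin of safety in Theorem \ref{thm:all} does not.

Third, we study adjustment for only the imbalanced covariates, whose theory Zhao and Ding (2023, Section 2.3.2) left open. Theorem \ref{thm:vs} shows that the fully interacted interval is valid for uncorrelated covariates, and that correlation can drive its coverage to zero.

\subsection{Notation and definitions}
Let $F_k$ and $f_k$ be the distribution and density functions of $\chi^2_k$, and let $\Phi$ and $\varphi$ be those of $\mathcal N(0,1)$. Write
\[
A(y)=1-F_1(y),\qquad g(y)=f_3(y)=yf_1(y),\qquad q=\Phi^{-1}(1-\alpha/2),
\]
so that $A(q^2)=\alpha$. Let $\mi(\cdot)$ be the indicator function. Let $\epsilon\sim\mathcal N(0,1)$ and $D\sim\mathcal N(0,I_J)$ be independent, and put $W_t=(1-t)^{1/2}\epsilon+t^{1/2}D_1$ for $0\le t<1$. The Supplementary Material contains the regularity condition and all proofs.

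\section{Basic setting}

\subsection{Potential outcomes and regression adjustment}
Unit $i=1,\ldots,N$ has fixed potential outcomes $Y_i(0),Y_i(1)$ and a centered covariate vector $x_i\in\mathbb R^J$. The effects $\tau_i=Y_i(1)-Y_i(0)$ have mean $\tau$ and finite population variance $S_\tau^2$. A uniformly random set of $Ne_1$ units receives treatment, indicated by $Z_i=1$, and $e_0=1-e_1$.

Let $\hat\tau_\nm,\hat\tau_\fs,\hat\tau_\li$ be the coefficients of $Z_i$ in the least squares fits of the observed outcome on $(1,Z_i)$, $(1,Z_i,x_i)$, and $(1,Z_i,x_i,Z_ix_i)$. For $*=\nm,\fs,\li$, let $\hse_*$ be the Eicker--Huber--White standard error, $\CI_*=[\hat\tau_*\pm q\,\hse_*]$, and $v_*$ the asymptotic variance of $\sqrt N(\hat\tau_*-\tau)$. We use the same symbol for a finite population quantity and its limit.

\subsection{Preliminary-test interval}
Let $\hat\tau_x$ be the difference in covariate means and $D_N=\operatorname{cov}(\hat\tau_x)^{-1/2}\hat\tau_x$. The Mahalanobis test with threshold $a>0$ passes when $\|D_N\|^2<a$ (Morgan and Rubin, 2012), which has limiting probability $\pi_a=F_J(a)$. The interval $\cipt$ equals $\CI_\nm$ if the test passes and $\CI_\fs$ otherwise.

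Fix $J$, $\alpha$, the test, and the limiting proportions. We call an interval \emph{valid} if its limiting coverage of $\tau$ is at least $1-\alpha$ for every sequence of populations satisfying Condition \ref{cond}. The allocation enters through
\[
\lambda=\frac{e_0e_1}{(e_0-e_1)^2}\in(0,\infty].
\]
An $r:1$ allocation has $\lambda=r/(r-1)^2$, so a larger $\lambda$ means a more even design.

\section{Preliminary test based on the Mahalanobis distance}

\subsection{Limiting noncoverage probability}
Let $w=S_\tau^2/v_\li$. For $*=\nm,\fs$, let
\[
t_*=1-v_\li/v_*,\qquad y_*=q^2\{1+w(1-t_*)\},
\]
and define $H(t,y)=\pr(W_t^2>y,\ \|D\|^2<a)$. The formula in Proposition \ref{prop:limit} restates the limit in Zhao and Ding (2023). Our analysis rests on the constraint that accompanies it.

\begin{proposition}\label{prop:limit}
The probability that $\cipt$ misses $\tau$ converges to
\begin{equation}\label{eq:err}
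\err=H(t_\nm,y_\nm)+A(y_\fs)-H(t_\fs,y_\fs).
\end{equation}
If $e_0=e_1$, then $t_\fs=0$. Otherwise $w\ge\lambda t_\fs/(1-t_\fs)$, and every pair $(t_\nm,t_\fs)\in[0,1)^2$ arises from some sequence of populations for which equality holds.
\end{proposition}

The additive estimator reacts to imbalance only through effect heterogeneity. The same heterogeneity makes both standard errors conservative, and $\lambda$ sets the least conservativeness that must accompany a given $t_\fs$. Comparing the two forces near $t_\fs=0$ gives a necessary condition in terms of
\[
d_a=2f_{J+2}(a)=F_J(a)-F_{J+2}(a).
\]

\begin{proposition}\label{prop:nec}
Let $0<\alpha<1$.
\begin{enumerate}[(i)]
\item If $\lambda<d_a$, then $\cipt$ is not valid.
\item If $(q^2-3)\{a/(J+2)-1-d_a\}>4\pi_a$, then $\cipt$ is not valid at $\lambda=d_a$ either.
\end{enumerate}
\end{proposition}

\subsection{Validity for every test threshold}
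The maximum of $d_a$ is attained at $a=J$ and equals
\[
\lambda_J=\frac{(J/2)^{J/2}\ee^{-J/2}}{\Gamma(J/2+1)}.
\]
Theorem \ref{thm:all} is our main result. It shows that the obstruction in Proposition \ref{prop:nec}(i) at $a=J$ is the worst one over all thresholds and all populations.

\begin{theorem}\label{thm:all}
Let $0<\alpha\le0.19$ and $J\ge1$. Then $\cipt$ is valid for every $a>0$ if and only if $\lambda\ge\lambda_J$. In particular, it is valid for every $J$ and $a$ if and only if $\lambda\ge\{2/(\pi\ee)\}^{1/2}$, that is, $\min(e_0,e_1)\ge0.2082\ldots$.
\end{theorem}

The threshold does not depend on $\alpha$, and the theorem places no restriction on effect heterogeneity. It covers $2:1$ and $3:1$ designs with any number of covariates. Since $\lambda_J\sim(\pi J)^{-1/2}$, the largest safe allocation ratio grows like $(\pi J)^{1/2}$.

\subsection{Validity for a given test threshold}
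Conventional tests have $a$ well above $J$ and tolerate more unequal designs. Proposition \ref{prop:nec}(ii) shows that $\lambda\ge d_a$ is not always sufficient. Theorem \ref{thm:given} shows that it is sufficient in the default case. Define
\[
\omega(y)=\big[A(y)\{1-A(y)\}-2g(y)^2\big]^{1/2},\qquad
b_a=\left[\frac{3\{\pi_a(1-\pi_a)-Jd_a^2/2\}}{J(J+2)}\right]^{1/2}.
\]

\begin{theorem}\label{thm:given}
Let $0<\alpha\le0.19$. Then $\cipt$ is valid if and only if $\lambda\ge d_a$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\alpha=0.05$, $\pi_a=0.95$, and $J$ is arbitrary;
\item $\pi_a\in(0,1)$ is arbitrary, and $J$ exceeds a constant depending only on $(\alpha,\pi_a)$;
\item more generally, for all $y\in[q^2,q^2(1+d_a)]$,
\begin{equation}\label{eq:C}
b_a\omega(y)\le\pi_a\min\{d_ag(y),A(y)\}+(q^2-3)d_a^2g(y)/4.
\end{equation}
\end{enumerate}
\end{theorem}

Table \ref{tab} converts both theorems into allocation ratios.

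\begin{table}[h]
\centering
\caption{Largest allocation ratio at which $\cipt$ is valid, rounded down.}\label{tab}
\begin{tabular}{lcccccc}
\toprule
Number of covariates $J$&1&2&3&5&10&20\\
\midrule
Every test threshold, $\alpha\le0.19$&3.8&4.4&5.0&5.9&7.5&9.8\\
$5\%$ test, $\alpha=0.05$&6.2&8.5&10.4&13.6&19.5&28.2\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminary test based on a convex criterion}
Call a test \emph{symmetric convex} if, with probability tending to one, it passes exactly when $D_N\in K$, for a convex set $K=-K$ with $\pi_K=\pr(D\in K)\in(0,1)$. Examples are the Mahalanobis test and the rule that passes when no marginal two-sample $t$-test rejects. Define $\cipt$ from such a test as before. For $\lambda<\infty$, let
\[
B=\alpha\pi_K+\sup_{0\le t<1}\pr\big\{W_t^2>q^2(1+\lambda t),\ D_1^2\ge F_1^{-1}(\pi_K)\big\}.
\]

\begin{theorem}\label{thm:convex}
Let $0<\alpha<1$, and use a symmetric convex test.
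\begin{enumerate}[(i)]
\item The limiting noncoverage probability of $\cipt$ is at most $\alpha$ if $e_0=e_1$, and at most $B$ otherwise.
\item If $J\ge2$ and $e_0\ne e_1$, its supremum over populations and over tests with a given $\pi_K$ equals $B$. Moreover, $B>\alpha$ for $\pi_K$ close to one.
\item The limiting coverage is always at least $(1-\alpha)^2$. This constant cannot be increased, even for the Mahalanobis test with $J=1$.
\end{enumerate}
\end{theorem}

Thus a $95\%$ interval has limiting coverage of at least $90.25\%$ under every allocation. The extremal rule in (ii) tests one of several uncorrelated covariates and adjusts for all of them upon rejection.

\section{Preliminary test with variable selection}
Let $T_j$ be the two-sample $t$-statistic of covariate $j$. Fix $c>0$ and let $\hat S=\{j:|T_j|>c\}$. For $*=\fs,\li$, let $\CI_{\textup{vs},*}$ be $\CI_*$ computed from the covariates in $\hat S$ alone, or $\CI_\nm$ if $\hat S$ is empty. Let $\Sigma$ be the limiting correlation matrix of the covariates.

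Our counterexample has no treatment effect. For $0<\rho<1$ and $\kappa>0$, take $\Sigma=(1-\rho)I_J+\rho11^\T$ and
\begin{equation}\label{eq:pop}
Y_i(0)=Y_i(1)=\varepsilon_i+\kappa\,1^\T x_i/(1^\T\Sigma1)^{1/2},
\end{equation}
where the $(x_i,\varepsilon_i)$ are bounded and centered with limiting covariance $\operatorname{diag}(\Sigma,1)$. The covariates explain a fraction $\kappa^2/(1+\kappa^2)$ of the outcome variance. Let $\xi\sim\mathcal N(0,1)$ be independent of $\epsilon$, and put
\[
\psi_\rho(\xi)=\left(\frac{1-\rho}{\rho}\right)^{1/2}
\frac{\varphi(c_-)-\varphi(c_+)}{\Phi(-c_-)+\Phi(-c_+)},\qquad
c_\pm=\frac{c\pm\rho^{1/2}\xi}{(1-\rho)^{1/2}}.
\]

\begin{theorem}\label{thm:vs}
Let $0<\alpha<1$, and let the allocation be arbitrary.
\begin{enumerate}[(i)]
\item If $\Sigma=I_J$, the limiting coverage of $\CI_{\textup{vs},\li}$ is at least $1-\alpha$.
\item Under \eqref{eq:pop}, for $*=\fs,\li$,
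\[
\lim_{J\to\infty}\lim_{N\to\infty}\pr(\tau\in\CI_{\textup{vs},*})
=\pr\{|\epsilon-\kappa\psi_\rho(\xi)|\le q\}<1-\alpha.
\]
This limit tends to zero as $\kappa\to\infty$. As $\rho\to0$, it tends to $2\Phi\{q/(1+\kappa^2m_c^2)^{1/2}\}-1$, where $m_c=c\varphi(c)/\Phi(-c)$.
\end{enumerate}
\end{theorem}

The selected covariates are by construction the most imbalanced ones. They overstate the imbalance in the common factor, so the regression overcorrects. With $5\%$ tests, $m_c\approx4.58$. If many weakly correlated covariates explain half of the outcome variance, the $95\%$ interval then has limiting coverage of about $32\%$.

\section{Discussion}
The consequences of a preliminary test depend strongly on its form. Adjusting for all covariates after the Mahalanobis test preserves coverage in ordinary designs, whereas adjusting for only the imbalanced ones can destroy it. Our guarantees are unconditional, and they do not remove the efficiency loss relative to $\hat\tau_\li$ found by Zhao and Ding (2023).

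Three questions remain. First, for a given test outside the scope of Theorem \ref{thm:given} and $\alpha\le0.19$, we know only that the critical value of $\lambda$ lies in $[d_a,\lambda_J]$. Second, we do not know the largest $\alpha$ for which Theorem \ref{thm:all} holds. Section \ref{sec:pfall} shows that it fails for $J=1$ and $\alpha$ near one. Third, Theorem \ref{thm:vs} lets $N$ grow before $J$, so it does not settle whether variable selection can help when the two are comparable.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item de Chaisemartin, C. and D'Haultf{\oe}uille, X. (2024). Is inference conditional on not rejecting a pre-test less reliable than unconditional inference? arXiv:2407.03725.
\item Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.
\item Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112, 1759--1769.
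\item Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: reexamining Freedman's critique. \emph{Ann. Appl. Stat.} 7, 295--318.
\item Lu, X. and Ding, P. (2025). Rerandomization for covariate balance mitigates $p$-hacking caused by strategically selecting covariates in regression adjustment. arXiv:2505.01137.
\item Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40, 1263--1282.
\item Mutz, D. C., Pemantle, R. and Pham, P. (2019). The perils of balance testing in experimental design: messy analyses of clean data. \emph{Amer. Statist.} 73, 32--42.
\item Permutt, T. (1990). Testing for imbalance of covariates in controlled experiments. \emph{Stat. Med.} 9, 1455--1462.
\item Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. \emph{Biometrika} 41, 351--360.
\item Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 139--145.
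\item Sarfati, R. and Vilfort, V. (2026). Integrating diagnostic checks into estimation. arXiv:2604.16690.
\item Senn, S. J. (1989). Covariate imbalance and random allocation in clinical trials. \emph{Stat. Med.} 8, 467--475.
\item Szeg\H{o}, G. (1928). \"Uber einige von S. Ramanujan gestellte Aufgaben. \emph{J. London Math. Soc.} 3, 225--232.
\item Zhao, A. and Ding, P. (2023). A randomization-based theory for preliminary testing of covariate balance in controlled trials. arXiv:2307.08203.
\end{list}}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\thecondition}{S\arabic{condition}}
\begin{center}\LARGE Supplementary Material\end{center}

Section \ref{sec:reg} gives the regularity condition and the Gaussian limit. Section \ref{sec:lem} contains the lemmas. Sections \ref{sec:pfM} and \ref{sec:pfo} prove the results for the Mahalanobis test and for the other procedures.

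\section{Regularity condition and Gaussian limit}\label{sec:reg}
Let $S_x^2$ be the covariance matrix of the $x_i$. Let $\gamma_z$ be the slope vector in the least squares fit of $Y_i(z)$ on $(1,x_i)$ over all units, and let $\delta=\gamma_1-\gamma_0$.

\begin{condition}\label{cond}
As $N\to\infty$, $e_1$ has a limit in $(0,1)$. The first two moments of $\{Y_i(0),Y_i(1),x_i\}$ converge, and their fourth moments stay bounded. The limit of $S_x^2$ is nonsingular, and $v_\li>0$.
\end{condition}

The next lemma is known; see Lin (2013), Li and Ding (2017), and Zhao and Ding (2023, Lemma S1).

\begin{lemma}\label{lem:clt}
Under Condition \ref{cond}, $\sqrt N(\hat\tau_*-\tau,\hat\tau_x)$ is asymptotically centered normal, with variances $v_*$ and $v_x=S_x^2/(e_0e_1)$ and cross-covariance $c_*$, where
\[
c_\nm=S_x^2(\gamma_0/e_0+\gamma_1/e_1),\qquad c_\fs=(1/e_1-1/e_0)S_x^2\delta,\qquad c_\li=0,
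\]
and $v_*-v_\li=c_*^\T v_x^{-1}c_*$. In probability, $N\hse_*^2\to v_*+S_\tau^2$ for $*=\nm,\fs$, and $N\hse_\li^2\to v_\li+S_\tau^2-\delta^\T S_x^2\delta\ge v_\li$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
By Lemma \ref{lem:clt}, there are unit vectors $u_\nm,u_\fs$ such that $\{(N/v_*)^{1/2}(\hat\tau_*-\tau),D_N\}$ converges in law to $(U_*,D)$, with $U_*=(1-t_*)^{1/2}\epsilon+t_*^{1/2}u_*^\T D$. Also $q^2N\hse_*^2/v_*\to y_*$. The boundary of a convex set is null, so the limiting noncoverage under any symmetric convex test is
\begin{equation}\label{eq:errK}
\pr(U_\nm^2>y_\nm,\ D\in K)+\pr(U_\fs^2>y_\fs,\ D\notin K).
\end{equation}
For a ball, rotational invariance gives \eqref{eq:err}. Lemma \ref{lem:clt} also gives $v_\fs-v_\li=\delta^\T S_x^2\delta/\lambda\le S_\tau^2/\lambda$, which is the stated constraint.

For attainability, take bounded centered $(x_i,\varepsilon_i)$ with limiting covariance $I_{J+1}$, and set $Y_i(z)=x_i^\T\gamma_z+\varepsilon_i$. Then $S_\tau^2=\|\delta\|^2$, so the constraint is an equality, and $v_\li=1/(e_0e_1)$. The two vectors $\{t_*/(1-t_*)\}^{1/2}u_*$ are $e_1\gamma_0+e_0\gamma_1$ and $(e_0-e_1)\delta$. When $e_0\ne e_1$, they can be prescribed freely. Thus $u_\nm$ and $u_\fs$ are arbitrary as well.
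\end{proof}

\section{Lemmas}\label{sec:lem}

\subsection{Derivatives of $H$}
Differentiating in the correlation raises the degrees of freedom of a chi-squared variable by two, a mechanism familiar from Royen (2014). We need the fact that both derivatives of $H$ are averages over the same random variable.

\begin{lemma}\label{lem:der}
For $0<t<1$ and $y>0$, there is a random variable $V$, with law depending on $(t,y)$, such that
\[
-y\,\partial_yH=g(y)\,\E F_J(V),\qquad -(1-t)\,\partial_tH=g(y)\,\E\{2f_{J+2}(V)\}.
\]
In particular, $H$ is nonincreasing in $t$. Moreover, $H(t,y)/A(y)$ is nonincreasing in $y$.
\end{lemma}

\begin{proof}
Let $\nu=ty/(1-t)$. For $k=1,3$, let $Q_k$ be the independent sum $\chi_k^2(\nu)+\chi^2_{J-1}/(1-t)$. Given $W_t^2=y$, the variable $\|D\|^2/(1-t)$ has the law of $Q_1$. Hence $-y\partial_yH=g(y)\pr\{Q_1<a/(1-t)\}$. The last probability is nonincreasing in $\nu$, which proves the assertion about $H/A$.

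For $c\ge0$, put $\tilde c=c/(1-t)^{1/2}$. The derivative of a bivariate normal distribution function in the correlation is its density (Plackett, 1954). Therefore
\[
(1-t)\,\partial_t\pr(W_t^2\le y,\ |D_1|<c)
=g(y)\,\frac{\varphi(\tilde c-\sqrt\nu)-\varphi(\tilde c+\sqrt\nu)}{\sqrt\nu}.
\]
The fraction is twice the density of $\chi_3^2(\nu)$ at $\tilde c^2$, and is bounded by a constant. Take $c^2=(a-\sum_{j\ge2}D_j^2)_+$ and average. This shows that $-(1-t)\partial_tH$ is $2g(y)$ times the density of $Q_3$ at $a/(1-t)$.

Finally, $\chi_k^2(\nu)\sim\chi^2_{k+2K_1}$ with $K_1$ Poisson of mean $\nu/2$. Likewise $\chi^2_{J-1}/(1-t)\sim\chi^2_{J-1+2K_2}$ with $K_2$ negative binomial, having generating function $\{(1-t)/(1-tz)\}^{(J-1)/2}$. Thus $Q_1\sim\chi_J^2+R$ and $Q_3\sim\chi^2_{J+2}+R$ for the same independent $R\sim\chi^2_{2K_1+2K_2}$. Take $V=a/(1-t)-R$.
\end{proof}

\subsection{A chi-squared inequality}
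\begin{lemma}\label{lem:chi}
For all real $z$ and $0\le\beta<1$,
\[
2f_{J+2}(z)-\beta F_J(z)\le\lambda_J(1-\beta)^{1/(2\lambda_J)+1/3}.
\]
\end{lemma}

\begin{proof}
Let $Q\sim\chi_J^2$ and $m(r)=\E(r-Q/J)_+$. Since $F_{J+2}(z)=\E\{Q\,\mi(Q\le z)\}/J$, the left side equals $\E\{(1-\beta-Q/J)\mi(Q\le z)\}$, which is at most $m(1-\beta)$.

With $n=J/2$ and $\Psi(v)=\ee^v-1-v$, the density of $\log(Q/J)$ is $n\lambda_J\ee^{-n\Psi(v)}$. It is log-concave. The function $\ee^{-v}m(\ee^v)$ is its convolution with the log-concave function $(1-\ee^{-v})_+$, so $\log m(\ee^v)$ is concave. Since $m(1)=\lambda_J$ and $m'(1)=F_J(J)$, the tangent at $v=0$ gives
\[
m(r)\le\lambda_Jr^{F_J(J)/\lambda_J}.
\]

It remains to show that $F_J(J)\ge1/2+\lambda_J/3$. This is a form of an inequality of Ramanujan (Szeg\H{o}, 1928); we include a proof. For $s>0$, write the two roots of $\Psi(v)=s$ as $-\mu\pm\eta$, with $\mu=\mu(s)$ and $\eta>0$. Subtracting and adding the two equations gives
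\[
\mu=\log(\sinh\eta/\eta),\qquad s=\mu+\eta\coth\eta-1.
\]
With $p_k=\eta^2/(k\pi)^2$, the product formula for $\sinh$ yields
\begin{equation}\label{eq:coth}
\mu=\sum_{k\ge1}\log(1+p_k),\qquad \eta\coth\eta-1=\sum_{k\ge1}\frac{2p_k}{1+p_k}\le2\mu.
\end{equation}
Hence $\mu\ge s/3$. Integrating over the level sets of $\Psi$,
\[
2F_J(J)-1=n\lambda_J\int_0^\infty2\mu(s)\,n\ee^{-ns}\,ds\ge2\lambda_J/3.\qedhere
\]
\end{proof}

\subsection{A series expansion of $H$}
\begin{lemma}\label{lem:series}
For $0\le t<1$,
\[
H(t,y)=\pi_aA(y)-d_ag(y)t-\sum_{n\ge2}C_n(y)t^n,\qquad \sum_{n\ge2}|C_n(y)|\le b_a\omega(y),
\]
and $C_2(y)=d_ag(y)(y-3)\{a/(J+2)-1\}/4$.
\end{lemma}

\begin{proof}
Let $h_k$ be the orthonormal Hermite polynomials, and put
\[
\xi_n=\E\{\mi(\epsilon^2>y)h_{2n}(\epsilon)\},\qquad \eta_n=\E\{\mi(\|D\|^2\ge a)h_{2n}(D_1)\}.
\]
Mehler's formula gives $H=\pi_aA-\sum_{n\ge1}\xi_n\eta_nt^n$. Integration by parts gives $\xi_1=\sqrt2g(y)$ and $\xi_2=2(y-3)g(y)/\sqrt{24}$. Tilting by $D_1^2$ and $D_1^4$ raises the degrees of freedom of $\|D\|^2$ by two and four. This gives $\eta_1=d_a/\sqrt2$ and
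\[
\sqrt{24}\,\eta_2=-3(F_{J+4}-2F_{J+2}+F_J)(a)=3d_a\{a/(J+2)-1\}.
\]
Parseval's identity gives $\sum_{n\ge2}\xi_n^2=\omega(y)^2$.

Let $\theta_n$ be the coefficients of $\mi(\|D\|^2\ge a)$ in the orthonormalized Laguerre polynomials $L_n^{(J/2-1)}(\|D\|^2/2)$. Then $\sum_{n\ge1}\theta_n^2=\pi_a(1-\pi_a)$ and $\theta_1^2=Jd_a^2/2$. Before normalization, these polynomials have squared norms $(J/2)_n/n!$, where $(\cdot)_n$ is the rising factorial. By the Laguerre addition formula, their conditional expectations given $D_1$ are $L_n^{(-1/2)}(D_1^2/2)$, which are multiples of $h_{2n}(D_1)$. Thus, for $n\ge2$,
\[
\eta_n^2=\frac{(1/2)_n}{(J/2)_n}\theta_n^2\le\frac{3\theta_n^2}{J(J+2)}.
\]
So $\sum_{n\ge2}\eta_n^2\le b_a^2$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proofs for the Mahalanobis test}\label{sec:pfM}

\subsection{Necessity and a common reduction}
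\begin{proof}[Proof of Proposition \ref{prop:nec}]
Take $t_\nm=0$, $t_\fs=t$, and $w=\lambda t/(1-t)$. Then $y_\fs=q^2(1+\lambda t)$ and $y_\nm=y_\fs+q^2\lambda t^2/(1-t)$. By Lemma \ref{lem:series},
\[
\err=\pi_aA(y_\nm)+(1-\pi_a)A(y_\fs)+d_ag(y_\fs)t+C_2(y_\fs)t^2+O(t^3).
\]
Hence $\err=\alpha+g(q^2)(d_a-\lambda)t+O(t^2)$, which proves (i). At $\lambda=d_a$, one more term gives
\[
\err=\alpha+d_ag(q^2)\left\{\frac{q^2-3}4\left(\frac a{J+2}-1-d_a\right)-\pi_a\right\}t^2+O(t^3),
\]
which proves (ii).
\end{proof}

Proposition \ref{prop:nec}(i) gives necessity in Theorem \ref{thm:given} and, with $a=J$, in Theorem \ref{thm:all}. For sufficiency, suppose that $\lambda\ge\lambda_0$, where $\lambda_0$ is $\lambda_J$ or $d_a$. Both $H$ and $A-H$ are nonincreasing in $y$, so $\err$ is nonincreasing in $w$. If $t_\nm\ge t_\fs$, Lemma \ref{lem:der} gives
\[
\err\le H(t_\nm,q^2)+\alpha-H(t_\fs,q^2)\le\alpha.
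\]
It therefore suffices to bound \eqref{eq:err} when
\begin{equation}\label{eq:red}
t_\nm<t_\fs,\qquad w=\lambda_0t_\fs/(1-t_\fs).
\end{equation}
We use $\alpha\le0.19$ only through $q^2\ge5/3$.

\subsection{Validity for every test threshold}\label{sec:pfall}
\begin{proof}[Proof of Theorem \ref{thm:all}]
Stirling's inequality gives $\lambda_J\le(\pi J)^{-1/2}$. Thus $\lambda_J\le\lambda_1$ for all $J$, so the second assertion follows from the first. Also $h=1/\lambda_J>4/3$. Assume \eqref{eq:red} with $\lambda_0=\lambda_J$.

\emph{Step 1: a path between the two intervals.} Let $y(t)=q^2\{1+w(1-t)\}$, so that $y(t_*)=y_*$. Put $\beta=1-q^2/y$. Along this path $y'(t)=-y\beta/(1-t)$. Lemmas \ref{lem:der} and \ref{lem:chi} give
\[
-\frac d{dt}H\{t,y(t)\}=\frac{g(y)}{1-t}\,\E\{2f_{J+2}(V)-\beta F_J(V)\}
\le\frac{g(y)(1-\beta)^{h/2+1/3}}{h(1-t)}.
\]
The bound no longer involves $a$.

The function $y^{1/3}g(y)$ decreases for $y\ge5/3$. With $G=g(y_\fs)(y_\fs/q^2)^{1/3}$, it follows that
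\begin{equation}\label{eq:G}
g(y)\le G(1-\beta)^{1/3}\ \text{ for }y\ge y_\fs,\qquad
g(y)\ge G(1-\beta)^{1/3}\ \text{ for }q^2\le y\le y_\fs.
\end{equation}
Substitute $\zeta=1/\beta=1+1/\{w(1-t)\}$, for which $dt/(1-t)=d\zeta/\{\zeta(1-\beta)\}$. Write $\zeta_\fs$ for its value at $t_\fs$. By \eqref{eq:red}, its value at $t=0$ is $\zeta_\fs-h>1$. Integrating over $[t_\nm,t_\fs]$ and enlarging the range to $[0,t_\fs]$, we obtain
\begin{equation}\label{eq:cost}
\err-A(y_\fs)\le\frac Gh\int_{\zeta_\fs-h}^{\zeta_\fs}\left(1-\frac1\zeta\right)^p\frac{d\zeta}\zeta,\qquad p=\frac h2-\frac13.
\end{equation}

\emph{Step 2: the gain from the conservative standard error.} Let $\beta_\fs=1/\zeta_\fs$ and $z_0=\zeta_\fs-1/3$. By \eqref{eq:G}, Jensen's inequality, and Bernoulli's inequality,
\begin{equation}\label{eq:gain}
\alpha-A(y_\fs)=\int_{q^2}^{y_\fs}\frac{g(y)}y\,dy
\ge G\int_0^{\beta_\fs}\frac{d\beta}{(1-\beta)^{2/3}}
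\ge\frac{G\beta_\fs}{(1-\beta_\fs/2)^{2/3}}\ge\frac G{z_0}.
\end{equation}

\emph{Step 3: comparison.} Since $h>4/3$, we have $p>0$ and $p(p+1)\ge h^2/4$. With $z=\zeta+p$, the binomial series gives
\[
\zeta(1-1/\zeta)^{-p}\ge\zeta+p+\frac{p(p+1)}{2\zeta}\ge z+\frac{h^2}{8z}.
\]
The range of $z$ in \eqref{eq:cost} is $[z_0-h/2,z_0+h/2]$. With $s=h/z_0$, the right side of \eqref{eq:cost} is thus at most
\[
\frac Gh\int_{z_0-h/2}^{z_0+h/2}\frac{z\,dz}{z^2+h^2/8}
=\frac Gh\operatorname{artanh}\frac s{1+3s^2/8}\le\frac{Gs}h=\frac G{z_0}.
\]
The inequality uses $s\coth s\le1+s^2/3$, which follows from the series in \eqref{eq:coth}. Together with \eqref{eq:gain}, this proves $\err\le\alpha$.
\end{proof}

Some restriction on $\alpha$ is necessary. Take $J=1$, $\lambda=\lambda_1$, $t_\nm=0$, $t_\fs=t$, $a=1-t$, and $w=\lambda t/(1-t)$. As $q\to0$, the ratio $(1-\err)/(1-\alpha)$ tends to $\pi_a(1+w)^{1/2}+(1+\lambda t)^{1/2}A(1)$. As $t\to1$, this tends to $(2\lambda_1/\pi)^{1/2}+(1+\lambda_1)^{1/2}A(1)<0.95$.

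\subsection{Validity for a given test threshold}
\begin{proof}[Proof of Theorem \ref{thm:given}]
Write $d=d_a$ and $b=b_a$.

\emph{Case (iii).} Assume \eqref{eq:red} with $\lambda_0=d$. Let $t=t_\fs$, $s=t_\nm$, and $y=y_\fs=q^2(1+dt)$. Evaluate $A,g,\omega$ at $y$ unless indicated otherwise, and put $\theta=A(y_\nm)/A\in(0,1)$. Lemma \ref{lem:der} gives $H(s,y_\nm)\le\theta H(s,y)$. Since $0\le t^n-\theta s^n\le t^2$ for $n\ge2$, Lemma \ref{lem:series} yields
\[
\err-A\le-(1-\theta)\pi_aA+dg(t-\theta s)+b\omega t^2.
\]
Next, substitute $y/(1+z)$ for the variable of integration in $\alpha-A$. For $0\le z\le dt$, we have $y-y/(1+z)\ge q^2z$, so
\[
\alpha-A\ge g\int_0^{dt}(1+z)^{-3/2}\ee^{q^2z/2}\,dz\ge g\{dt+(q^2-3)d^2t^2/4\}.
\]
Let $\Delta=b\omega-(q^2-3)d^2g/4$. By \eqref{eq:C}, $\Delta\le\pi_a\min(A,dg)$. The two displays therefore give
\begin{align}
\err-\alpha&\le(1-\theta)(\Delta t^2-\pi_aA)+\theta(\Delta t^2-dgs)\nonumber\\
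&\le-(1-\theta)\pi_aA(1-t^2)+\theta dg(\pi_at^2-s).\label{eq:last}
\end{align}
The ratio $g/A=-d\log A/d\log y$ increases with $y$, because the normal hazard rate is increasing. It exceeds one at $y=5/3$. Hence
\[
\frac{1-\theta}\theta\ge\left(\frac{y_\nm}y\right)^{g/A}-1
\ge\frac gA\left(\frac{y_\nm}y-1\right)
=\frac gA\,\frac{dt(t-s)}{(1-t)(1+dt)}.
\]
Insert this in \eqref{eq:last} and use $d\le1$:
\[
\err-\alpha\le\theta dg\{\pi_at^2-s-\pi_at(t-s)\}=\theta dgs(\pi_at-1)\le0.
\]

\emph{Case (ii).} With $\pi_a$ fixed, the central limit theorem and uniform integrability give
\[
(J/2)^{1/2}d=\E\left\{\frac{\|D\|^2-J}{(2J)^{1/2}}\,\mi(\|D\|^2\ge a)\right\}\to\varphi\{\Phi^{-1}(\pi_a)\}>0.
\]
Since $b=O(1/J)$, condition \eqref{eq:C} holds for large $J$.

\emph{Case (i).} We verify \eqref{eq:C} with $q^2=3.8414\ldots$. The Mills ratio bound gives $g/A\le(y+1)/2$, so
\[
\frac{d\log(A/g^2)}{d\log y}=y-1-\frac gA\ge\frac{y-3}2.
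\]
Thus $\omega^2/g^2=(1-A)A/g^2-2$ increases for $y\ge3$. In all cases below, $d<0.23$ and $y<4.73$. Then $A/g\ge2/(y+1)>d$, and the minimum in \eqref{eq:C} is $dg$.

For $J=1$, we have $d=0.2291\ldots$ and $b<0.146$, and $\omega/g<1.525$ at $y=q^2(1+d)$. Therefore
\[
b\omega/g<0.223<0.228<0.95d+(q^2-3)d^2/4.
\]

Now let $J\ge2$. We have $d=\E[\{(D_1^2+D_2^2)/2-1\}\mi(\|D\|^2\ge a)]$. Among events of probability $0.05$, this expectation is largest for the upper tail of $D_1^2+D_2^2$. Hence $d\le0.05\log20<0.15$. At $y=1.15q^2$, we have $\omega^2/g^2<2.05$. Since $0.44\times2.05<0.95^2$, it suffices to show that $b^2/d^2\le0.44$.

Integrating $1-F_J\ge2f_J$ shows that the mean excess of $\chi_J^2$ over $a$ is at least two. Hence $d\ge0.05(a-J+2)/J$, and
\begin{equation}\label{eq:bd}
\frac{b^2}{d^2}\le\frac3{2(J+2)}\left\{\frac{38J}{(a-J+2)^2}-1\right\}.
\end{equation}
For $J=2,\ldots,13$, the $0.95$ quantiles $a$ exceed, respectively,
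\[
5.99,\ 7.81,\ 9.48,\ 11.07,\ 12.59,\ 14.06,\ 15.50,\ 16.91,\ 18.30,\ 19.67,\ 21.02,\ 22.36.
\]
Each makes the right side of \eqref{eq:bd} smaller than $0.44$. For $J=14,15$, we have $a-J>9.68$. For $a\ge J$, the density $f_{J+2}$ decreases on $[a,a+2]$, so
\[
F_{J+2}(a+2)\le F_{J+2}(a)+2f_{J+2}(a)=F_J(a).
\]
Thus $a-J$ does not decrease when $J$ increases by two. For all $J\ge14$, the right side of \eqref{eq:bd} is consequently below $57/11.68^2<0.44$.
\end{proof}

\section{Proofs for the other procedures}\label{sec:pfo}
We use the Gaussian correlation inequality (Royen, 2014): symmetric convex sets $K_1,K_2$ satisfy $\mu(K_1\cap K_2)\ge\mu(K_1)\mu(K_2)$ under any centered Gaussian measure $\mu$. Its application to the event that a test passes follows Zhao and Ding (2023) and de Chaisemartin and D'Haultf{\oe}uille (2024).

\subsection{Convex criteria}
\begin{proof}[Proof of Theorem \ref{thm:convex}]
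(i) Since $y_\nm\ge q^2$, the first term of \eqref{eq:errK} is at most $\alpha\pi_K$ by the correlation inequality. If $e_0=e_1$, then $U_\fs=\epsilon$, and the second term is at most $\alpha(1-\pi_K)$. Otherwise $y_\fs\ge q^2(1+\lambda t_\fs)$. The conditional probability $\pr(U_\fs^2>y_\fs\mid D)$ is nondecreasing in $(u_\fs^\T D)^2$. Among events of probability $1-\pi_K$ determined by $D$, its integral is therefore largest over the upper tail of $(u_\fs^\T D)^2$. This gives $B$.

(ii) Take $K=\{z:z_1^2<F_1^{-1}(\pi_K)\}$. Use the populations from the proof of Proposition \ref{prop:limit}, with $u_\fs$ and $u_\nm$ the first and second coordinate vectors and $t_\fs=t$. The second term of \eqref{eq:errK} is then the probability in the definition of $B$. The first term is $\pi_KA(y_\nm)$, which tends to $\alpha\pi_K$ as $t_\nm\to1$. So the supremum is $B$. For fixed $t\in(0,1)$, the probability of $W_t^2>q^2(1+\lambda t)$ given $D_1^2\ge F_1^{-1}(\pi_K)$ tends to one as $\pi_K\to1$. It eventually exceeds $\alpha$, and then $B>\alpha$.

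(iii) We have $B\le\alpha\pi_K+\min(\alpha,1-\pi_K)\le2\alpha-\alpha^2$. For sharpness, take $J=1$, $a=q^2$, $t_\nm=0$, and $w=\lambda t_\fs/(1-t_\fs)$ in \eqref{eq:err}. Letting $\lambda\to0$ and then $t_\fs\to1$ gives $\err\to\alpha(1-\alpha)+\alpha$.
\end{proof}

\subsection{Variable selection}
\begin{proof}[Proof of Theorem \ref{thm:vs}]
For each fixed subset $S$, both adjusted estimators equal $\hat\tau_\nm$ minus a linear function of $\hat\tau_x$ whose coefficients converge in probability. They are thus asymptotically jointly normal with $(T_1,\ldots,T_J)$. Below, $T\sim\mathcal N(0,\Sigma)$ denotes the limit of this vector.

(i) Apply Lemma \ref{lem:clt} to the covariates in $S$. The limit $U$ of the studentized interacted estimator is centered, has variance at most one, and is uncorrelated with $T_S$. If $\Sigma=I_J$, then $(U,T_{S^c})$ is independent of $T_S$. The event $\{\hat S=S\}$ consists of a condition on $T_S$ and a symmetric convex condition on $T_{S^c}$. The correlation inequality gives $\pr(|U|\le q,\ \hat S=S)\ge(1-\alpha)\pr(\hat S=S)$. Sum over $S$.

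(ii) Let $X=1^\T T/(1^\T\Sigma1)^{1/2}$ and $\rho_k=\rho+(1-\rho)/k$. For $|S|=k\ge1$, let $\bar T_S$ be the average of the $T_j$ with $j\in S$. Then
\[
\E(X\mid T_S)=\rho_J^{1/2}\bar T_S/\rho_k,\qquad \operatorname{var}(X\mid T_S)=1-\rho_J/\rho_k.
\]
The two treatment arms share their slopes for every $S$. Hence, for either specification, the studentized estimator based on $S$ converges jointly with $T$ to
\begin{equation}\label{eq:vs}
\frac{\epsilon+\kappa(X-\rho_J^{1/2}\bar T_S/\rho_k)}{\{1+\kappa^2(1-\rho_J/\rho_k)\}^{1/2}},
\end{equation}
with $\epsilon$ independent of $T$. Partitioning over the finitely many $S$, we may take $S=\{j:|T_j|>c\}$ in \eqref{eq:vs} on the event that this set is nonempty.

Write $T_j=\rho^{1/2}\xi+(1-\rho)^{1/2}\xi_j$ with independent standard normal variables, and let $J\to\infty$. Conditionally on $\xi$, the strong law gives $k\to\infty$, $X\to\xi$, and
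\[
\bar T_S\to\E(T_1\mid\xi,\ |T_1|>c)=\rho^{1/2}\{\xi+\psi_\rho(\xi)\}.
\]
Thus \eqref{eq:vs} converges almost surely to $\epsilon-\kappa\psi_\rho(\xi)$, which has a continuous law. This proves the formula for the limit.

For $\xi\ne0$, we have $|c_-|\ne|c_+|$ and hence $\psi_\rho(\xi)\ne0$. A nonzero shift strictly lowers the standard normal probability of $[-q,q]$, and an unbounded shift sends it to zero. Finally, $\psi_\rho(\xi)\to m_c\xi$ as $\rho\to0$. The remaining assertions follow by bounded convergence.
\end{proof}

\end{document}
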